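# A short proof of optimal query release under pure differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov determined the optimal sample complexity of answering $k$ bounded statistical queries with pure differential privacy and small root mean squared error, and achieved it in polynomial time. We give an elementary proof of his upper bound in about one page. The mechanism adds Gaussian noise and a second noise term that is usually zero, and then projects onto the feasible answers. Privacy follows from one application of Hölder's inequality. No dimension reduction, volume estimate or sampling from convex bodies is needed. This answers Nikolov's question of whether the projection mechanism alone can be optimal under pure privacy. A separate short argument proves his Gaussian width refinement.

## 1. Introduction

Let the data universe be $[N]$, with $N\ge2$. A workload of $k$ bounded queries is a list of vectors $a_1,\dots,a_N\in[-1,1]^k$, where $a_j$ holds the answers on element $j$. On a dataset $x\in[N]^n$ the true answer is
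$$Q(x)=\frac1n\sum_{i=1}^n a_{x_i}\ \in\ K:=\operatorname{conv}\{a_1,\dots,a_N\}.$$
A mechanism $M$ is *$\varepsilon$-differentially private* ($\varepsilon$-DP) if $\Pr[M(x)\in S]\le e^\varepsilon\Pr[M(x')\in S]$ for all events $S$ and all $x,x'$ that differ in one record. Its *error* is $\max_x \mathbb E|M(x)-Q(x)|/\sqrt k$, where $|\cdot|$ is the Euclidean norm.

**Theorem 1** (Nikolov [Nik23, Theorem 1]). *There is an absolute constant $C$ such that every workload of $k$ bounded queries has an $\varepsilon$-DP mechanism with error at most $\alpha$ whenever*
$$n\ \ge\ C\min\left\{\frac{k}{\varepsilon\alpha},\ \frac{\sqrt{k\log N}}{\varepsilon\alpha},\ \frac{\log N}{\varepsilon\alpha^2}\right\}.$$
*The mechanism runs in time polynomial in $k,N,n,1/\varepsilon$.*

The first term comes from the Laplace mechanism [DMNS06]. The difficulty lies in the other two.

### Previous work

- **Nikolov [Nik23]** gives the only proof of the full statement that we know. For the second term he optimizes the recursive $K$-norm mechanism [HT10, BDKT12]. This uses its subspace decomposition, a consequence of the Alexandrov–Fenchel inequalities, Urysohn's inequality, and sampling from convex bodies. For the third term he adds a random projection, analysed with the matrix deviation inequality of [LMPV17] and a Gaussian comparison theorem.
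- **Fitzsimons [Fit26]** reproves the third term, without polynomial running time. He replaces the law of a multiplicative weights transcript by a likelihood envelope, which he controls by a Maurey argument and likelihood moment bounds.
- **Zou [Zou26]** achieves maximum coordinate error $\alpha$ with constant probability, in polynomial time, from $O(\log N\log k/(\varepsilon\alpha^2))$ records. He runs multiplicative weights on a sparsely perturbed histogram. For the error considered here, this bound has an extra factor $\log k$ and does not give the second term.

### What is new

The rates are Nikolov's. Our contribution is the proof, together with a simpler mechanism.

1. **One explicit noise distribution gives both difficult terms.** It is sampled from $k$ Gaussian and $N$ two-sided geometric variables. Section 2 is the complete proof of Theorem 1. Privacy and accuracy are proved from scratch, and the only citation needed is for solving a least squares problem in polynomial time.
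2. **Dimension reduction is unnecessary.** Our mechanism is the projection mechanism of Nikolov, Talwar and Zhang [NTZ13] with different noise. Whether any purely private noise makes that mechanism optimal was left open in [Nik23, Section 3].
3. **Two supplements.** Section 3 implements the mechanism exactly with random bits. Section 4 proves the Gaussian width refinement [Nik23, Theorem 2], also without dimension reduction.

Two ideas in Section 2 have earlier sources. The analysis of the projection step is from [NTZ13]. The principle that a sparse Laplace perturbation of the histogram turns a curvature bound on the log-likelihood into pure privacy appears in [Zou26], for multiplicative weights. Here the base mechanism is Gaussian and the perturbation is lattice-valued, which reduces the privacy proof to Hölder's inequality. We use no result of these papers as a black box.

## 2. Proof of Theorem 1

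Fix any $L\ge\ln(2N)$ and put
$$\sigma=\frac{4\sqrt{kL}}{\varepsilon n},\qquad s=\frac{8L}{\varepsilon n}.$$

> **Mechanism.** Independently draw $G\sim\mathcal N(0,\sigma^2I_k)$ and integers $U_1,\dots,U_N$ with $\Pr[U_j=u]\propto e^{-2L|u|}$ for $u\in\mathbb Z$. Let
> $$V=s\sum_{j=1}^N U_ja_j,\qquad Z=G+V.$$
> Output the point $\hat y\in K$ nearest to $Q(x)+Z$.

The term $V$ is zero with probability at least $1-1/N$. Its purpose is to thicken the Gaussian's tails in the $N$ directions in which a record can move the answer.

**Lemma 2** (privacy). *The mechanism is $\varepsilon$-DP.*

*Proof.* Let $\gamma$ be the density of $G$, so that $Z$ has density $f(z)=\mathbb E\,\gamma(z-V)$. Fix $j$ and $v=\pm sa_j$. Shifting $V$ by $v$ amounts to shifting $U_j$ by one, which changes its probabilities by a factor of at most $e^{2L}$. Hence
$$f(z+v)\le e^{2L}f(z)\qquad\text{for all }z. \tag{1}$$

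We now interpolate to shorter shifts. Let $t\in[0,1]$. We have
$$|z+tv|^2=(1-t)|z|^2+t|z+v|^2-t(1-t)|v|^2,\qquad \frac{|v|^2}{2\sigma^2}\le\frac{s^2k}{2\sigma^2}=2L,$$
and therefore $\gamma(z+tv)\le e^{2Lt}\,\gamma(z)^{1-t}\gamma(z+v)^t$. Replace $z$ by $z-V$ and take expectations. Hölder's inequality and (1) give
$$f(z+tv)\le e^{2Lt}f(z)^{1-t}f(z+v)^t\le e^{4Lt}f(z).$$
By iteration, $f(z+tv)\le e^{4Lt}f(z)$ for all $t\ge0$. Taking $t=1/(sn)=\varepsilon/(8L)$ gives
$$f(z\pm a_j/n)\le e^{\varepsilon/2}f(z)\qquad\text{for all }z\text{ and }j. \tag{2}$$

Changing one record changes $Q(x)$ by $(a_j-a_i)/n$ for some $i,j$. By two applications of (2), the density $f(\,\cdot-Q(x))$ of $Q(x)+Z$ changes by a factor of at most $e^\varepsilon$. The output is a fixed function of $Q(x)+Z$, so it is $\varepsilon$-DP. ∎

**Lemma 3** (accuracy). *For every dataset $x$,*
$$\frac1k\,\mathbb E|\hat y-Q(x)|^2\le\min\left\{\frac{64\,kL}{(\varepsilon n)^2},\ \frac{14\,L}{\varepsilon n}\right\}.$$

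*Proof.* Write $y=Q(x)$. Since $y\in K$ and $\hat y$ is the point of the convex set $K$ nearest to $y+Z$, we have $\langle y+Z-\hat y,\ y-\hat y\rangle\le0$. That is,
$$|\hat y-y|^2\le\langle Z,\hat y-y\rangle. \tag{3}$$
With $p=e^{-2L}\le1/4$, summing the series gives $\mathbb EU_j^2=2p/(1-p)^2\le4p$. The $U_j$ are integers and $2N\le e^L$, so
$$\sum_j\mathbb E|U_j|\le\sum_j\mathbb EU_j^2\le2e^{-L}\le\min\left\{1,\frac3{4L}\right\}. \tag{4}$$

*First bound.* By (3) and Cauchy–Schwarz, $|\hat y-y|\le|Z|$. The summands of $Z$ are independent and centred, and $|a_j|^2\le k$. So by (4),
$$\frac1k\,\mathbb E|Z|^2\le\sigma^2+\frac{3s^2}{4L}=\frac{(16k+48)L}{(\varepsilon n)^2}\le\frac{64\,kL}{(\varepsilon n)^2}.$$

*Second bound.* Since $\hat y\in K$ and $\mathbb E\langle Z,y\rangle=0$, inequality (3) gives
$$\mathbb E|\hat y-y|^2\le\mathbb E\max_j\langle G,a_j\rangle+\mathbb E\max_j\langle V,a_j\rangle.$$
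The second term is at most $sk$, by (4) and $|\langle a_i,a_j\rangle|\le k$. For the first term, Jensen's inequality gives, for every $\beta>0$,
$$\mathbb E\max_j\langle G,a_j\rangle\le\frac1\beta\ln\sum_j\mathbb Ee^{\beta\langle G,a_j\rangle}\le\frac L\beta+\frac{\beta\sigma^2k}2.$$
The best $\beta$ makes this $\sigma\sqrt{2kL}$. The two terms add up to at most $(4\sqrt2+8)\,kL/(\varepsilon n)\le14\,kL/(\varepsilon n)$. ∎

**Sample complexity.** Changing one record moves $Q(x)$ by at most $2k/n$ in $\ell_1$ norm. So adding noise with density proportional to $\exp(-\varepsilon n\|z\|_1/(2k))$ is $\varepsilon$-DP. This is the Laplace mechanism, and each of its coordinates has variance $8k^2/(\varepsilon n)^2$.

Run whichever of the two mechanisms has the smaller bound. This choice does not depend on the data. By Lemma 3 and Jensen's inequality, the error is at most $\alpha$ once
$$n\ge\min\left\{\frac{3k}{\varepsilon\alpha},\ \frac{8\sqrt{kL}}{\varepsilon\alpha},\ \frac{14L}{\varepsilon\alpha^2}\right\}.$$
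With $L=\ln(2N)\le2\ln N$, this is the bound in Theorem 1.

**Running time.** The mechanism draws $k+N$ scalar random variables and performs $O(k(n+N))$ arithmetic operations. It then minimizes $|\sum_j\lambda_ja_j-(Q(x)+Z)|^2$ over probability vectors $\lambda\in\mathbb R^N$. This is a convex quadratic program, and such programs with rational data can be solved exactly in polynomial time [KTK80]. Rounding $Q(x)+Z$ beforehand preserves privacy. It moves $\hat y$ by at most the rounding error, because projection onto $K$ is 1-Lipschitz. This proves Theorem 1. ∎

## 3. Exact implementation with random bits

Section 2, like [Nik23], draws real random numbers. For our mechanism this is easy to avoid.

Suppose that $\varepsilon$ and the $a_j$ are rational, and take $L=\lceil\log_2(2N)\rceil$. Then $s$ and $\sigma^2$ are rational. Let $d$ be a common denominator of the entries of all the vectors $a_j/n$ and $sa_j$, and let $\Lambda=d^{-1}\mathbb Z^k$. Draw $G$ from the discrete Gaussian on $\Lambda$, for which $\Pr[G=z]\propto\gamma(z)$.

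*Privacy.* The vector $Q(x)+Z$ lies in $\Lambda$. It equals $z\in\Lambda$ with probability $c\,f(z-Q(x))$, where $f$ is the same function as before and $c$ does not depend on $x$. So (2) still gives $\varepsilon$-DP.

*Accuracy.* Lemma 3 used only that $\mathbb EG=0$, $\mathbb E|G|^2\le k\sigma^2$ and $\mathbb Ee^{\langle G,a\rangle}\le e^{\sigma^2|a|^2/2}$. All three hold for the discrete Gaussian [CKS20].

*Sampling.* The paper [CKS20] gives exact samplers, running in expected polynomial time, for the discrete Gaussian with rational $\sigma^2$ and for the law $\Pr[u]\propto e^{-r|u|}$ on $\mathbb Z$ with rational $r>0$. The latter also gives the Laplace mechanism on $\Lambda$, with no larger variance.

So the bounds of Theorem 1 are achieved on a Turing machine, with exact $\varepsilon$-DP, in expected time polynomial in the input length.

## 4. The Gaussian width refinement

This section is not needed for Theorem 1. Now let the universe be arbitrary, and let $K\subset\mathbb R^k$ be a compact convex set, not a single point, that contains all the answer vectors. Its Gaussian width is $w(K)=\mathbb E\max_{y\in K}\langle g,y\rangle$, where $g\sim\mathcal N(0,I_k)$.

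**Theorem 4** (cf. [Nik23, Theorem 2]). *There is an $\varepsilon$-DP mechanism that adds noise, projects onto $K$, and has error at most $\alpha$ whenever*
$$n\ge\min\left\{\frac{14\,w(K)}{\varepsilon\alpha},\ \frac{80\,w(K)^2}{k\varepsilon\alpha^2}\right\}.$$
*For $\varepsilon\le1$, the same bound up to a constant factor is achieved in time polynomial in $k,n,1/\varepsilon$, given a separation oracle for $K$.*

Let $B=K-K$, so that $w(B)=2w(K)$. Define
$$h(z)=\max_{v\in B}\langle z,v\rangle,\qquad \|u\|_B=\inf\{t\ge0:u\in tB\},\qquad D=\max_{v\in B}|v|.$$
Since $h(g)\ge|\langle g,v\rangle|$ for every $v\in B$, we have $D^2\le\frac\pi2w(B)^2$.

We need the following classical inequality for the Wills functional [McM91, Vit96], and include its proof.

**Lemma 5.** *For $t\ge0$,*
$$F(t):=(2\pi)^{-k/2}\int e^{-\operatorname{dist}(z,tB)^2/2}\,dz\ \le\ e^{t\,w(B)}.$$

*Proof.* The function $\operatorname{dist}(z,tB)^2$ is jointly convex in $(z,t)$. Marginals of log-concave functions are log-concave [Pré73], so $\ln F$ is concave. Also $F(0)=1$. Since $\operatorname{dist}(z,rB)^2\ge|z|^2-2rh(z)$, for $0<r\le t$ we get
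$$\frac{\ln F(t)}t\le\frac{\ln F(r)}r\le\frac1r\ln\mathbb Ee^{rh(g)}.$$
As $r\to0$, the right side tends to $\mathbb Eh(g)=w(B)$. ∎

**The noise.** For $\omega>0$, let $W$ have density proportional to $e^{-\varphi}$, where
$$\varphi(z)=\min_u\left\{\tfrac12|z-u|^2+4\omega\|u\|_B\right\}.$$
This is a Gaussian analogue of the likelihood envelope of [Fit26]. Replacing $u$ by $u+v$ shows that
$$\varphi(z+v)\le\varphi(z)+4\omega\|v\|_B. \tag{5}$$

As a Moreau envelope [Mor65], $\varphi$ is convex and continuously differentiable, and $\nabla\varphi(z)=z-u(z)$, where $u(z)$ is the minimizer. Taking $u=0$ gives $\varphi(z)\le|z|^2/2$, and hence $|\nabla\varphi(z)|\le|z|$. Since $\|u\|_B\ge|u|/D$, the function $\varphi$ grows at least linearly.

**Lemma 6.** *If $\omega\ge w(B)$, then $\mathbb E|W|^2\le3k$ and $\mathbb Eh(W)\le5\omega$.*

*Proof.* Let $T(z)=\|u(z)\|_B$. For $t\ge T(z)$ we have $\operatorname{dist}(z,tB)\le|z-u(z)|$. Therefore
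$$e^{2\omega T(z)-\varphi(z)}=e^{-2\omega T(z)}e^{-|z-u(z)|^2/2}\le\int_0^\infty2\omega e^{-2\omega t}e^{-\operatorname{dist}(z,tB)^2/2}\,dt.$$
By Lemma 5, the integral of the right side over $z$ is at most $2(2\pi)^{k/2}$. On the other hand, $\int e^{-\varphi}\ge(2\pi)^{k/2}$. So $T=T(W)$ satisfies $\mathbb Ee^{2\omega T}\le2$, which gives
$$\mathbb ET\le\frac1{2\omega},\qquad\mathbb ET^2\le\frac1{2\omega^2}.$$

Write $W=\theta+u$, with $\theta=\nabla\varphi(W)$ and $|u|\le DT$. Integration by parts gives $\mathbb E\langle\theta,W\rangle=k$. Since $|W|^2=2\langle\theta,W\rangle-|\theta|^2+|u|^2$,
$$\mathbb E|W|^2\le2k+D^2\,\mathbb ET^2\le2k+\pi/4\le3k.$$
Finally, (5) implies $h(\theta)\le4\omega$, and $h(u)\le D|u|\le D^2T$. So $\mathbb Eh(W)\le4\omega+\pi\omega/4\le5\omega$. ∎

**Proof of Theorem 4.** Let $\rho=4\omega/(\varepsilon n)$, and output the projection $\hat y$ of $Q(x)+\rho W$ onto $K$. Neighbouring answers differ by a vector in $B/n$, so (5) gives $\varepsilon$-DP for every $\omega>0$. If $\omega\ge w(B)$, then (3) and Lemma 6 give
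$$\mathbb E|\hat y-Q(x)|^2\le\min\{\rho^2\,\mathbb E|W|^2,\ \rho\,\mathbb Eh(W)\}\le\min\left\{\frac{48k\omega^2}{(\varepsilon n)^2},\ \frac{20\omega^2}{\varepsilon n}\right\}. \tag{6}$$
Taking $\omega=2w(K)$ proves the sample bound.

For the running time we follow the conventions of [Nik23]. We use real arithmetic, and count convex minimization with a separation oracle as a polynomial-time operation, without tracking numerical tolerance. Thus we can evaluate $h$ and $\varphi$ and project onto $K$. Assume $\varepsilon\le1$, and translate so that $0\in K$.

*Choosing $\omega$.* Let $H$ be the average of $n^2$ independent samples of $h(g)$, and set $\omega=\max\{2H,h(e_1),\dots,h(e_k)\}$. This does not depend on the data. Since $h$ is $D$-Lipschitz, the Gaussian Poincaré inequality gives $\operatorname{Var}h(g)\le D^2$. By Chebyshev's inequality, $w(B)\le\omega\le3w(B)$ except with probability at most $2\pi/n^2$. The exceptional event adds at most $2\pi D^2/n^2=O(w(K)^2/n^2)$ to the expected squared error. This changes (6) only by a constant factor.

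*Sampling.* We use the following result of [BST14, Section 6]. If $\psi$ is convex and $\eta$-Lipschitz on a cube of side $\ell$ in $\mathbb R^k$, then in time polynomial in $k,\eta,\ell,1/\varepsilon$ one can sample from a density that is pointwise within a factor $e^{\pm\varepsilon}$ of the density proportional to $e^{-\psi}$ on the cube.

Let $m=Q(x)/\rho$. Since $Q(x)\in B$, we have $|m_i|\le h(e_i)/\rho\le n$. Apply the sampler to $\psi(z)=\varphi(z-m)$ on the fixed cube $[-R,R]^k$, where $R=n+3\sqrt k$. On this cube $\psi$ is $2R\sqrt k$-Lipschitz. Multiply the sample by $\rho$ and project it onto $K$.

The privacy loss is at most $4\varepsilon$: one $\varepsilon$ from (5), one from the normalizing constant, and two from the sampler. When $\omega\ge w(B)$, Lemma 6 and Markov's inequality show that $m+W$ lies in the cube with probability at least $2/3$. So truncation and approximate sampling multiply the expected squared error by at most $3e/2$. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎
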